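\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\Jac}{\mathop{\mathrm{Jac}}\nolimits}
\newcommand{\Nm}{\mathop{\mathrm{Nm}}\nolimits}
\newcommand{\ord}{\mathop{\mathrm{ord}}\nolimits}
\newcommand{\disc}{\mathop{\mathrm{disc}}\nolimits}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm0}{Theorem}
\newtheorem{prop0}{Proposition}
\newtheorem*{cor0}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
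\newtheorem{defin0}[prop0]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Zariski Tuples of Optimal Growth\\ Degenerating to a Single Line Arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bannai, Kawana, Masuya and Tokunaga found a family of Zariski pairs whose two members have a conic-line arrangement as their common limit. We prove that the largest Zariski tuples with a common limit of degree $d$ have $2^{\Theta(d^2)}$ members. This order is attained by limits that are line arrangements with only double and triple points. It is also attained by tuples of irreducible curves, whose limit is a union of concurrent lines. The least degree of a common limit of a Zariski pair is six.
\end{abstract}

\section*{Introduction}

Let $\mcB_1,\dots,\mcB_N$ be reduced curves in the complex projective plane. They form a \emph{Zariski $N$-tuple} if the following two conditions hold (see \cite{survey}).
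\begin{enumerate}
\item[(i)] They have the same \emph{combinatorics}. This consists of the degrees of the irreducible components, the topological types of the singular points, and the distribution of the local branches among the components.
\item[(ii)] Their \emph{topological types}, i.e., the homeomorphism classes of the pairs $(\PP^2,\mcB_i)$, are pairwise distinct.
\end{enumerate}
No equisingular deformation joins two members of such a tuple. They may nevertheless have a common limit, as the main theorem of \cite{bkmt} shows.

\begin{thm0}[{\cite[Theorem 2]{bkmt}}]\label{thm:bkmt}
There is an arrangement of two conics and four lines to which both members of a family of Zariski pairs degenerate.
\end{thm0}

This arrangement has degree $8$, and its singularities include three quadruple points. In this article we ask how many curves can share a limit, how mild the singularities of the limit can be, and how small its degree can be.

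\begin{defin0}\label{def:nu}
Let $\mcA$ be a reduced plane curve and put $\Delta_\epsilon=\{s\in\CC\mid |s|<\epsilon\}$. We denote by $\nu(\mcA)$ the largest $N$ for which there are holomorphic families of plane curves $\{\mcB_{i,s}\}_{s\in\Delta_\epsilon}$ $(i=1,\dots,N)$ such that $\mcB_{i,0}=\mcA$ for all $i$, and $(\mcB_{1,s},\dots,\mcB_{N,s})$ is a Zariski tuple for all $s\ne0$. We define $\nu_\irr(\mcA)$ in the same way, with the $\mcB_{i,s}$ irreducible for $s\neq0$.
\end{defin0}

Thus Theorem~\ref{thm:bkmt} gives an arrangement with $\nu(\mcA)\ge2$. Large Zariski tuples have been studied without regard to a common limit. The results closest to ours are the following.
\begin{itemize}
\item In \cite{at}, Artal Bartolo and Tokunaga constructed tuples of reducible curves whose size is linear in the degree.
\item In \cite{deg-kplets}, Degtyarev constructed $2^{\Theta(d)}$ equisingular deformation families of irreducible curves of degree $d$ with the same singularities. Whether their topological types differ is left open there.
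\item In \cite{kulikov} and \cite{lp1,lp2}, Kulikov and L\"onne--Penegini obtained tuples of irreducible curves as branch curves of generic projections of surfaces of general type.
\end{itemize}

We begin with the restrictions on $\nu$. Part (ii) below is a direct consequence of theorems of Harris and Degtyarev.

\begin{prop0}\label{prop:upper}
Let $\mcA$ be a reduced plane curve of degree $d$.
\begin{enumerate}
\item[\rm(i)] We have $\nu_\irr(\mcA)\le\nu(\mcA)\le 3^{30d^2}$.
\item[\rm(ii)] If $\mcA$ has only nodes, or if $d\le5$, then $\nu(\mcA)=1$.
\end{enumerate}
\end{prop0}

Our first main result says that the order $d^2$ of the exponent is reached as soon as triple points are allowed.

\begin{thm0}\label{thm:lines}
Let $d\ge16$ and $l=\lfloor d/16\rfloor$. There is an arrangement $\mcA$ of $d$ lines, with only double and triple points, such that
\[
\nu(\mcA)\ \ge\ \frac{2^{2l^2-3l}}{(2l)!\,l!}\ =\ 2^{d^2/128-O(d\log d)}.
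\]
\end{thm0}

Our second main result says that it is also reached by irreducible curves.

\begin{thm0}\label{thm:irr}
For each $d=18(3^k-1)$, $k\ge2$, there is an arrangement $\mcA$ of $d$ concurrent lines such that
\[
\nu_\irr(\mcA)\ \ge\ 2^{d^2/648-o(d^2)}.
\]
\end{thm0}

We know of no earlier Zariski tuples of irreducible curves of this size, even without a common limit. Consecutive degrees in Theorem~\ref{thm:irr} have ratio less than $4$, so we obtain the following.

\begin{cor0}
The maximum of $\nu(\mcA)$ and the maximum of $\nu_\irr(\mcA)$, taken over all conic-line arrangements of degree at most $d$, are both $2^{\Theta(d^2)}$.
\end{cor0}

The restriction on the degree in Proposition~\ref{prop:upper} is sharp as well.

\begin{prop0}\label{prop:sextic}
Put $q=xy+yz+zx$. The union of three smooth conics
\[
\mcA_6:\ (q-3x^2)(q-3y^2)(q-3z^2)=0
\]
is a common limit of Zariski's two types of six-cuspidal sextics. A conic-line arrangement of degree $d$ with $\nu\ge2$ exists if and only if $d\ge6$.
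\end{prop0}

\begin{rem}
We do not determine the best constants in the exponents. We also do not know whether Theorems~\ref{thm:lines} and~\ref{thm:irr} can be combined, with irreducible members and a limit having only double and triple points. In Theorem~\ref{thm:irr} the curves have a common line section, and the degeneration is obtained from this section by projective transformations.
\end{rem}

Both constructions start with about $d^2$ points, at each of which a curve can be modified independently, and with a covering which tells these points apart. For Theorem~\ref{thm:lines}, the points come from the group law on a cubic, as in the orchard problem \cite{bgs}. The invariant is a variant of the splitting invariants of Bannai \cite{bannai} and Shirane \cite{shirane}, close to the switching classes of \cite{by}. For Theorem~\ref{thm:irr} we use branch curves, as in \cite{kulikov,lp1}, and the points are indexed by roots of unity (see \cite{acm} for another use of roots of unity in Zariski tuples). The new tool here is the linear relation that three global cohomology classes satisfy near a singular point.

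There are six sections. Section~1 contains general facts and the proof of Proposition~\ref{prop:upper}. In Section~2 we construct and deform the line arrangements, and in Section~3 we prove Theorem~\ref{thm:lines}. The irreducible curves are constructed in Section~4 and distinguished in Section~5, which proves Theorem~\ref{thm:irr}. Section~6 treats the sextic example.

\section{Equisingular families of plane curves}

\subsection{Notation and standard facts}

We write $\mcU_d$ for the space of reduced plane curves of degree $d$. Neighborhoods are taken in the classical topology. A homeomorphism $(\PP^2,\mcB)\to(\PP^2,\mcB')$ sends each irreducible component to an irreducible component of the same degree. We use Max Noether's $AF+BG$ theorem and the following facts.

\begin{enumerate}
\item[(F1)] Suppose that a finite set $\Sigma\subset\PP^2$ imposes independent conditions on forms of degree $e$. Then the same holds for subsets of $\Sigma$ and for larger degrees, and $\mcI_\Sigma(e')$ is globally generated for $e'>e$ (Castelnuovo--Mumford). If $\Sigma$ lies on two curves of degrees $a,b$ without common component, the Koszul complex shows that we may take $e=a+b-2$.

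\item[(F2)] Consider a linear system on an integral variety. If its base locus has codimension at least $2$ and its image has dimension at least $2$, then a general member is irreducible and generically reduced \cite[Th\'eor\`eme 6.3]{jouanolou}.

\item[(F3)] If $f,g\in\CC[x,y]$ have finitely many common zeros, then $\Jac(f,g)=f_xg_y-f_yg_x$ generates the socle of each local factor of $\CC[x,y]/(f,g)$ \cite{ss}. Hence $r\Jac(f,g)\in(f,g)$ if and only if $r$ vanishes at all the common zeros.

\item[(F4)] Consider a holomorphic family of reduced plane curves over a connected manifold with parameter $t$. Suppose that near each singular point it is given by a Weierstrass polynomial in $y$ whose discriminant is a unit times a power of $x-x(t)$. Then the family is equisingular and satisfies the Whitney conditions \cite{zar-eq}. By Thom's first isotopy lemma, the topological type and the combinatorics are constant.
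\end{enumerate}

\subsection{Counting topological types and combinatorics}

\begin{lem}\label{lem:strata}
The space $\mcU_d$ is a union of at most $3^{30d^2}$ constructible sets, on each of which the topological type and the combinatorics are constant.
\end{lem}

\begin{proof}
We may assume $d\ge2$. Call a polynomial $f(x,y)$ of degree $d$ \emph{admissible} if the coefficient of $y^d$ is $1$ and the part of degree $d$ is squarefree. Every reduced curve has an admissible equation in suitable coordinates. For admissible $f$, the curves $f=0$ and $f_y=0$ do not meet at infinity. Let $\Sigma_f$ be their finite intersection.

Let $V$ be the variety of tuples $(f,r_1,r_2,a_1,a_2,b_1,b_2)$ of polynomials, where $f$ has degree $d$ and $y^d$-coefficient $1$, $\deg r_i\le2d$, $\deg a_i,\deg b_i\le3d$, and
\[
r_i\Jac(f,f_y)=a_if+b_if_y\qquad(i=1,2).
\]
These are $2\binom{4d+2}{2}\le30d^2$ equations of degree at most $3$ in the coefficients. By B\'ezout's inequality \cite[Example 12.3.1]{fulton}, $V$ has at most $3^{30d^2}$ irreducible components. Let $V^\circ\subset V$ be the Zariski open set where $f$ is admissible and $\Jac(r_1,r_2)$ has no zero on $\Sigma_f$.

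Every admissible $f$ occurs in $V^\circ$. Indeed, by (F1) there are $r_1,r_2$ of degree at most $2d$ which generate the maximal ideal at each point of $\Sigma_f$. Then (F3) and Noether's theorem give $a_i$ and $b_i$.

Now move a point of $V^\circ$ slightly. Near each point of $\Sigma_f$ the system $r_1=r_2=0$ keeps a unique solution, which depends holomorphically on the parameters. By (F3), it is the only nearby solution of $f=f_y=0$. Hence each local discriminant has a single root, and (F4) applies over a resolution of each irreducible component of $V^\circ$. The $\mathrm{PGL}_3$-saturations of the images of these components in $\mcU_d$ are the required sets.
\end{proof}

\begin{lem}\label{lem:nbhd}
If every neighborhood of $\mcA$ in $\mcU_d$ contains a Zariski $N$-tuple, then $\nu(\mcA)\ge N$.
\end{lem}

\begin{proof}
Take a sequence of such tuples converging to $\mcA$. After passing to a subsequence, the $i$-th members all lie in one set $V_i$ of Lemma~\ref{lem:strata}. As $V_i$ is constructible and $\mcA\in\overline{V_i}$, there is a holomorphic map $\Delta_\epsilon\to\mcU_d$ sending $0$ to $\mcA$ and all other points into $V_i$. These $N$ maps are the required families.
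\end{proof}

\begin{lem}\label{lem:comb}
Irreducible curves of degree $d$ have only $2^{o(d^2)}$ different combinatorics.
\end{lem}

\begin{proof}
Let $\tau(\mu)$ be the number of topological types of plane curve singularities with Milnor number $\mu\geq1$. Such a singularity has multiplicity $m\le\sqrt\mu+1$. In general coordinates it has $m$ Puiseux roots $y_1,\dots,y_m$, and $\sum_{i\ne j}\ord(y_i-y_j)=\mu+m-1$. Each summand is a positive rational number with denominator at most $m^2$, so it has at most $m^4(\mu+m)$ possible values.

Number the roots lexicographically with respect to any total order on $\CC$. Then $\ord(y_i-y_j)=\min_{i\le k<j}\ord(y_k-y_{k+1})$ for $i<j$. Hence $m-1$ of these orders, together with the partition of the roots into branches, determine the characteristic exponents and the intersection numbers of the branches. These determine the topological type. It follows that $\log\tau(\mu)=O(\sqrt\mu\log(\mu+1))$.

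Thus $G(z)=\prod_{\mu\ge1}(1-z^\mu)^{-\tau(\mu)}$ converges for $0<z<1$. The combinatorics of an irreducible curve of degree $d$ is a multiset of singularity types with total Milnor number at most $d^2$. There are at most $G(z)z^{-d^2}$ such multisets, and $z$ may be taken arbitrarily close to $1$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:upper}}

Part (i) follows from Lemma~\ref{lem:strata}. If $\mcA$ has only nodes, so do all nearby curves. Irreducible nodal curves of given degree and genus form an irreducible family \cite{harris}. Applying this to each component, we see that nodal curves with given combinatorics form a connected equisingular family. The same is true of curves of degree at most $5$ with any given combinatorics \cite{deg-quintics}. In either case there is no Zariski pair near $\mcA$, which proves (ii). \qed

\section{Line arrangements attached to isogenies}

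In this section and the next, $d\ge16$, $l=\lfloor d/16\rfloor$ and $m=2l$.

\subsection{The arrangement}

Consider the net of cubics
\[
E':\ \alpha\,\xi(\eta^2-\zeta^2)+\beta\,\eta(\zeta^2-\xi^2)+\gamma\,\zeta(\xi^2-\eta^2)=0.
\]
Its base points are the three coordinate points and the four points $[1,\pm1,\pm1]$. At each of them some member is smooth. Hence $E'$ is smooth for general $\alpha,\beta,\gamma$, which we fix. Note that $E'$ also contains $[\alpha,\beta,0]$ and $[\alpha,0,\gamma]$.

Choose an isogeny $\phi:E\to E'$ of degree $m$, and a line bundle $\mathcal L$ of degree $3$ on $E$ with norm $\mcO_{E'}(1)$. We take the linear system $|\mathcal L|$ as our plane $\PP^2$. Each $a\in E$ defines a line $\{\sigma\mid\sigma(a)=0\}$ in it. These lines are distinct because $\mathcal L$ is very ample. No four of them are concurrent, because a nonzero section has at most three zeros.

For $\sigma\in H^0(E,\mathcal L)$ write
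\[
\Nm(\sigma)=X(\sigma)\,\xi+Y(\sigma)\,\eta+Z(\sigma)\,\zeta .
\]
Then $X,Y,Z$ are forms of degree $m$ on $\PP^2$. For $a'=[\xi,\eta,\zeta]\in E'$, the form $\xi X+\eta Y+\zeta Z$ is a nonzero multiple of $\prod_{\phi(a)=a'}\sigma(a)$. Therefore the nine forms
\[
X,\quad Y,\quad Z,\quad X\pm Y\pm Z,\quad \alpha X+\beta Y,\quad \alpha X+\gamma Z
\]
define $9m$ distinct lines, no four of them concurrent.

Let $L_1,\dots,L_m$ be the lines of $X=0$. Choose $l$ of the linear factors of $Y$, say $y_1,\dots,y_l$, and $l$ of the linear factors of $Z$, say $z_1,\dots,z_l$. Put
\[
W_0=\prod_{j=1}^l y_jz_j,\qquad F_0=\prod(X\pm Y\pm Z),\qquad H_0=(\alpha X+\beta Y)(\alpha X+\gamma Z).
\]
These have degrees $m$, $4m$ and $2m$. Let $M$ be a union of $d-8m$ general lines, and define
\[
\mcA=\{XW_0F_0H_0=0\}+M .
\]
This is an arrangement of $d$ lines with only double and triple points.

\begin{lem}\label{lem:arr}
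Put $P_0=Y^2-Z^2$ and $Q=X^2-Y^2-Z^2$.
\begin{enumerate}
\item[\rm(i)] The $m^2$ points $o_{ij}^+=L_i\cap\{y_j=0\}$ and $o_{ij}^-=L_i\cap\{z_j=0\}$ are distinct, and $H_0$ vanishes at all of them.
\item[\rm(ii)] $F_0$ does not vanish at any singular point of $XW_0=0$.
\item[\rm(iii)] $F_0\equiv P_0^2 \pmod X$, $F_0\equiv Q^2\pmod{W_0}$, and $P_0=\pm Q$ at $o_{ij}^\pm$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The form $H_0$ vanishes wherever $X=YZ=0$. If two of the points coincided, this point would lie on three lines of $XW_0=0$ and on a line of $H_0=0$, which is impossible.

(ii) If $F_0$ and one of $X,Y,Z$ vanish at a point, then two of the four factors of $F_0$ vanish there. A singular point of $XW_0=0$ on $F_0=0$ would thus lie on four lines.

(iii) The congruences follow from $F_0=Q^2-4Y^2Z^2$. Where $X=Y=0$ we have $P_0=-Z^2=Q$, and where $X=Z=0$ we have $P_0=Y^2=-Q$.
\end{proof}

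\subsection{Curves near the arrangement}

\begin{lem}\label{lem:deform}
Every neighborhood of $\mcA$ contains curves
\[
\mcB_\varepsilon=\mcC+D_\varepsilon,\qquad \mcC=B+\sum_{i=1}^mL_i+\sum_{j=1}^lK_j+M,
\]
one for each $m\times l$ matrix $\varepsilon=(\varepsilon_{ij})$ of signs, with $\mcC$ independent of $\varepsilon$ and with the following properties.
\begin{enumerate}
\item[\rm(i)] The $K_j$ are smooth conics, and $B=\{F=0\}$ is smooth of degree $4m$. The set $L_i\cap K_j$ consists of two points $p_{ij}^\pm$, which are nodes of $\mcC$.
\item[\rm(ii)] There is a form $P$ such that $F=P^2$ on each $L_i$, $F=Q^2$ on each $K_j$, and $P=\pm Q\neq0$ at $p_{ij}^\pm$.
\item[\rm(iii)] $D_\varepsilon$ is smooth of degree $2m$. It passes through each $p_{ij}^{\varepsilon_{ij}}$, transversely to $L_i$ and $K_j$. Elsewhere it meets $\mcC$ transversely at smooth points.
\end{enumerate}
All the $\mcB_\varepsilon$ have the same combinatorics.
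\end{lem}

\begin{proof}
We use the following remark three times. Suppose that a system of linear equations is perturbed slightly, keeps its rank and remains solvable. Then it has a solution near any given solution of the original system.

Choose smooth conics $K_j$ close to $y_jz_j=0$, and let $W$ be an equation of their union close to $W_0$. The curves $X=0$ and $W=0$ meet transversely at points $p_{ij}^\pm$ close to $o_{ij}^\pm$. By (F1), each of these two sets of $m^2$ points imposes independent conditions on forms of degree $2m$. Hence there is a form $P$ close to $P_0$ with $P=\pm Q$ at $p_{ij}^\pm$.

By Noether's theorem, the equation
\[
P^2-Q^2=XA+WA'
\]
has a solution in forms $A,A'$ of degree $3m$. The kernel of $(A,A')\mapsto XA+WA'$ is $\{(WR,-XR)\mid\deg R=2m\}$, so the rank does not depend on $W$. We can therefore take $(A,A')$ close to $\bigl((P_0^2-F_0)/X,\,(F_0-Q^2)/W_0\bigr)$. Then
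\[
F=P^2-XA=Q^2+WA'
\]
is close to $F_0$. By Lemma~\ref{lem:arr}(ii), the finitely many points of $F=XW=0$ are smooth points of $XW=0$. By Bertini's theorem, $F=0$ becomes smooth when we add $XWR$ to $F$ for a small general form $R$ of degree $2m$. This gives (i) and (ii).

Put $\Sigma=\{p_{ij}^{\varepsilon_{ij}}\}$. By Lemma~\ref{lem:arr}(i) and independence, $H^0(\mcI_\Sigma(2m))$ contains forms close to $H_0$. By (F1), this linear system has no base points on the blow-up of $\Sigma$. So its general member satisfies (iii) by Bertini's theorem, and we choose such a member close to $H_0=0$.

Finally, for each $(i,j)$, one point of $L_i\cap K_j$ is a node of $\mcB_\varepsilon$ and the other is an ordinary triple point on $D_\varepsilon$. The other singular points of $\mcC$ do not lie on $D_\varepsilon$. The number of nodes formed by $D_\varepsilon$ with each component is given by B\'ezout's theorem. Hence the combinatorics does not depend on $\varepsilon$.
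\end{proof}

\section{The proof of Theorem~\ref{thm:lines}}

Take curves as in Lemma~\ref{lem:deform}. Since $H_1(\PP^2\setminus B,\ZZ)\cong\ZZ/4m\ZZ$, the covering $\tau^2=F$ is the only connected double covering of $\PP^2\setminus B$. The preimage of $L_i\setminus B$ has two components $L_i^\pm$, given by $\tau=\pm P$. The preimage of $K_j\setminus B$ has two components $K_j^\pm$, given by $\tau=\pm Q$. By Lemma~\ref{lem:deform}(ii),
\[
(\ast)\qquad L_i^+\ \text{meets}\ K_j^{\varepsilon_{ij}}\ \text{over the point}\ L_i\cap K_j\cap D_\varepsilon .
\]

Let $h:(\PP^2,\mcB_\varepsilon)\to(\PP^2,\mcB_{\varepsilon'})$ be a homeomorphism. Comparing degrees, we get $h(B)=B$, $h(D_\varepsilon)=D_{\varepsilon'}$, and $h(K_j)=K_{\rho(j)}$ for a permutation $\rho$. The $L_i$ are exactly the lines of $\mcB_\varepsilon$ that meet $D_\varepsilon\cap\bigcup_jK_j$. Hence $h(L_i)=L_{\sigma(i)}$ for a permutation $\sigma$.

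By uniqueness of the double covering, $h$ lifts to a homeomorphism of it, which commutes with the covering involution. The lift sends $L_i^+$ to $L_{\sigma(i)}^{a_i}$ and $K_j^+$ to $K_{\rho(j)}^{b_j}$ for some signs $a_i,b_j$. Now $(\ast)$ gives
\[
\varepsilon'_{\sigma(i)\rho(j)}=a_ib_j\,\varepsilon_{ij}.
\]
So each topological type occurs for at most $2^{m+l}m!\,l!$ of the $2^{ml}$ matrices. As $m=2l$, every neighborhood of $\mcA$ contains a Zariski tuple with at least $2^{2l^2-3l}/((2l)!\,l!)$ members. Lemma~\ref{lem:nbhd} completes the proof. \qed

\section{Irreducible branch curves of six-fold covers}

In this section and the next, $n=3^k-1$ with $k\ge2$, and $d=18n$. We use homogeneous coordinates $x=(x_1,x_2,x_3)$ and put
\[
a_i=x_i^n,\qquad \varphi(u)=(u-a_1)(u-a_2)(u-a_3).
\]

\subsection{A discriminant}

Consider the following equations in $u,w$, with parameters $x,\gamma,t$:
\begin{equation}\label{eq:cover}
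uw=\gamma^n,\qquad v^3=\varphi(u),\qquad\text{where } v=w+t .
\end{equation}
Their leading forms $uw$ and $w^3-u^3$ are coprime and do not involve the parameters. So they define a free $\CC[x,\gamma,t]$-algebra of rank $6$. Their Jacobian with respect to $(u,w)$ is
\[
J=3v^2w+u\varphi'(u).
\]
Let $\delta(x,\gamma,t)$ be the norm of $J$, that is, the product of its values at the six solutions. Give $x_i$ weight $1$, $\gamma$ weight $2$, and $t,u,w$ weight $n$. Then $\delta$ is homogeneous of weight $6\cdot3n=d$.

For $\gamma=0$, three solutions have $u=0$ and $v^3=-a_1a_2a_3$, and three have $w=0$ and $\varphi(u)=t^3$. Multiplying the values of $J$, we get
\begin{equation}\label{eq:zero}
\delta(x,0,t)=27\,(a_1a_2a_3)^2\,(t^3+a_1a_2a_3)^2\,\disc_u\bigl(\varphi(u)-t^3\bigr).
\end{equation}

\begin{lem}\label{lem:delta}
The polynomial $\delta$ is irreducible.
\end{lem}

\begin{proof}
The hypersurface $\delta=0$ is the image of the set
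\[
\mcR=\{(x,\gamma,u,v,w)\in\CC^7\mid uw=\gamma^n,\ v^3=\varphi(u),\ J=0\},
\]
all of whose components have dimension at least $4$. On $\mcR\cap\{u=0\}$ we have $\gamma=0$, $v^3=-a_1a_2a_3$ and $vw=0$. On $\mcR\cap\{v=0,\,u\ne0\}$ we have $w=\gamma^n/u$ and $u=a_i=a_j$ for some $i\ne j$. Both sets have dimension $3$. Hence $\mcR\cap\{uv\ne0\}$ is dense in $\mcR$.

This open set is the covering $\gamma^n=-u^2\varphi'(u)/(3v^2)$ of the irreducible variety $\{(x,u,v)\mid v^3=\varphi(u),\ uv\ne0\}$. The latter is \'etale over an open set of the $(x,u)$-space. The polynomial $\varphi'(u)\in\CC[x,u]$ is squarefree and prime to $u\varphi(u)$, so it vanishes to order one along a divisor of this variety. By Eisenstein's criterion the covering is irreducible.

Thus $\delta$ is a power of an irreducible polynomial. The last factor of \eqref{eq:zero} is a constant times $(t^3-e_1)(t^3-e_2)$, where $e_1,e_2$ are the critical values of $\varphi$. For general $x$ the four numbers $e_1,e_2,0,\varphi(0)$ are distinct. Then $\delta(x,0,t)$ has simple roots in $t$, so the exponent is $1$.
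\end{proof}

\subsection{The curves $C_S$}

The equation $\delta=0$ defines an integral threefold in the total space of $\mcO(2)\oplus\mcO(n)$ over $\PP^2$. It dominates $\PP^2$ by \eqref{eq:zero}. Apply (F2) to the linear system spanned by $\gamma$ and the quadratic forms in $x$. For a general quadratic form $g$, we find that
\[
\mcY=\{\delta(x,g(x),t)=0\}
\]
is an integral surface in the total space of $\mcO(n)$. It dominates $\PP^2$, because its equation involves $t$ for $g=0$ and hence for general $g$. We fix a general $g$. In particular $g$ is irreducible, and
\begin{equation}\label{eq:g}
a_1,a_2,a_3\ \text{are pairwise distinct at each point where } g=x_1x_2x_3=0 .
\end{equation}

For a form $f$ of degree $n$, let $C(f)$ be the plane curve $\delta(x,g,f)=0$. It is isomorphic to $\mcY\cap\{t=f\}$. By (F2), we can fix $f_0$ such that $C(f_0)$ is reduced of degree $d$.

Let $\Omega$ be the set of $n^2$ points where $a_1=a_2=a_3$. Fix a line $\ell=0$ which is transverse to $C(f_0)$ and misses $\Omega$. Let $\omega$ be a primitive $n$-th root of unity, and put
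\[
T=\{[\omega^i,\omega^j,1]\mid i,j\ge0,\ i+j\le n-3\}\subset\Omega,\qquad \sharp T=\binom{n-1}{2}.
\]
The polynomials $\prod_{r<i}(x_1-\omega^r)\prod_{r<j}(x_2-\omega^r)$ with $i+j\le n-3$ have an invertible triangular matrix of values on $T$. So $T$ imposes independent conditions on forms of degree $n-3$.

For a subset $S\subset T$, let $\mcF_S$ be the set of forms $f$ of degree $n$ such that
\[
f\equiv f_0\pmod \ell,\qquad a_3f+g^n=0\ \text{ on } S .
\]
By (F1), $\mcF_S$ is a nonempty affine space over $\ell\cdot H^0(\mcI_S(n-1))$, and $\mcI_S(n-2)$ and $\mcI_S(n-1)$ are globally generated.

\begin{lem}\label{lem:CS}
\begin{enumerate}
\item[\rm(i)] For general $f\in\mcF_S$, the curve $C(f)$ is reduced and irreducible of degree $d$, and $a_3f+g^n$ has no zero on $\Omega\setminus S$.
\item[\rm(ii)] Let $p\in S$. As $f$ runs through $\mcF_S$, its differential at $p$ in the chart $x_3=1$ takes every value.
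\end{enumerate}
\end{lem}

\begin{proof}
For each $f\in\mcF_S$, the curve $C(f)$ meets $\ell=0$ in the same $d$ distinct points as $C(f_0)$. Hence it is reduced of degree $d$.

Take $f_1\in\mcF_S$, and consider the linear system on $\mcY$ spanned by $t-f_1$ and $\ell\cdot H^0(\mcI_S(n-1))$. Its base points correspond to the points of $C(f_1)$ lying on $\ell=0$ or in $S$, so they are finite in number. It contains $\ell rx_1,\ell rx_2,\ell rx_3$ for a nonzero $r\in H^0(\mcI_S(n-2))$, so its image is a surface. By (F2), a general $C(f)$ is irreducible. The remaining assertions follow from the global generation of $\mcI_S(n-1)$, since $\ell$ has no zero on $\Omega$.
\end{proof}

For each $S\subset T$ we choose a general $f\in\mcF_S$ and put $C_S=C(f)$.

\section{Local relations and the topology of the curves $C_S$}

Let $\FF$ be the field with $3^k=n+1$ elements. Let $\mu_n\subset\CC^\times$ be the group of $n$-th roots of unity, and fix an isomorphism $\iota:\mu_n\to\FF^\times$.

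\subsection{The definition of local relations}

\begin{defin}\label{def:marking}
Let $C$ be a reduced plane curve and $U=\PP^2\setminus C$. A \emph{marking} of $C$ consists of
\begin{itemize}
\item a six-sheeted covering $U'\to U$,
\item a principal $\mu_n$-covering $\tilde U\to U'$, and
\item classes $c_1,c_2,c_3\in H^1(\tilde U,\FF)$ with $\theta^*c_i=\iota(\theta)c_i$ for all $\theta\in\mu_n$.
\end{itemize}
The coverings are unramified and need not be connected. For $p\in\PP^2$, the space of \emph{local relations} $R_p\subset\FF^3$ consists of the $(\lambda_1,\lambda_2,\lambda_3)$ such that $\sum\lambda_ic_i$ vanishes on the preimage in $\tilde U$ of some neighborhood of $p$.
\end{defin}

These notions are topological. A homeomorphism of pairs carries a marking to a marking with the same collection of subspaces $R_p$.

\begin{lem}\label{lem:markings}
A reduced curve of degree $d$ has at most $720^d(n+1)^{24d}$ markings, up to isomorphism.
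\end{lem}

\begin{proof}
By the Zariski--Lefschetz theorem, there is a map from a bouquet $\Gamma$ of $d$ circles to $U$ which is surjective on $\pi_1$. A marking is determined by its pull-back to $\Gamma$. There are at most $(6!)^d$ six-sheeted coverings $\Gamma'\to\Gamma$. Each has $6d$ edges, and hence at most $n^{6d}$ principal $\mu_n$-coverings. Since $n$ is invertible in $\FF$, each $c_i$ is represented by a cochain that also transforms by $\iota$. Such a cochain is determined by its values on $6d$ edges. This leaves at most $(n+1)^{6d}$ choices for each $c_i$.
\end{proof}

\subsection{Computation of local relations for $C_S$}

Let $C_S=C(f)$ and $U=\PP^2\setminus C_S$. In $\PP^4$ with coordinates $(x,y,y')$, put $u=y^n$, $w=(y')^n$ and $v=w+f$. Define a surface $\mcX$ by
\begin{equation}\label{eq:X}
yy'=g,\qquad v^3=\varphi(u)=\prod_{i=1}^3\prod_{\zeta\in\mu_n}(y-\zeta x_i).
\end{equation}
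It has no point with $x=0$, so the projection $\pi:\mcX\to\PP^2$ is finite. Note that $uv=uf+g^n$ on $\mcX$.

The solutions of \eqref{eq:cover} with $\gamma=g$ and $t=f$ form a six-sheeted covering $U'\to U$. On $U'$ we have $J\ne0$, so $(u,w)\ne(0,0)$. Hence $\tilde U=\pi^{-1}(U)$ is a principal $\mu_n$-covering of $U'$ for the action $(y,y')\mapsto(\theta y,\theta^{-1}y')$.

Put $\psi_{i,\zeta}=(y-\zeta x_i)/(y-x_i)$. No form $y-\zeta x_i$ vanishes on a whole component of $\tilde U$. Otherwise $u=a_i$ and $v=0$ there, so $a_if+g^n=0$ identically, which contradicts $x_i\nmid g$.

We call a point of $\mcX$ \emph{$i$-regular} if one of the following holds at it:
\begin{enumerate}
\item[(a)] $u\ne a_i$;
\item[(b)] $u=a_i\ne0$, and $a_i\ne a_j$ for both $j\ne i$.
\end{enumerate}
In case (a), no form $y-\zeta x_i$ vanishes at the point. In case (b), exactly one of the $3n$ linear factors in \eqref{eq:X} vanishes, and so it is locally a unit times $v^3$. Therefore:
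\[
(\ast\ast)\qquad\text{near an $i$-regular point, each $\psi_{i,\zeta}$ is the cube of a meromorphic function.}
\]

Every point of $\tilde U$ is $i$-regular for all $i$, because $u=a_i$ implies $v=0$ and $u\varphi'(u)=J\neq0$. So the divisor of $\psi_{i,\zeta}$ on $\tilde U$ is divisible by $3$. For a function $\psi$ with this property, the winding number modulo $3$, taken along loops avoiding the divisor, defines a class $[\psi]\in H^1(\tilde U,\FF_3)$. Put
\[
c_i=\sum_{\zeta\in\mu_n}\iota(\zeta)\,[\psi_{i,\zeta}]\in H^1(\tilde U,\FF).
\]
We have $\theta^*\psi_{i,\zeta}=\psi_{i,\theta^{-1}\zeta}/\psi_{i,\theta^{-1}}$ and $\sum_\zeta\iota(\zeta)=0$. It follows that $\theta^*c_i=\iota(\theta)c_i$, so we have defined a marking of $C_S$.

\begin{lem}\label{lem:relations}
For this marking the following hold.
\begin{enumerate}
\item[\rm(i)] If $p\notin S$, then $R_p$ contains one of the standard basis vectors of $\FF^3$.
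\item[\rm(ii)] If $p=[\xi_1,\xi_2,1]\in S$, then $R_p$ is the line spanned by $(\iota(\xi_1),\iota(\xi_2),1)$.
\end{enumerate}
\end{lem}

\begin{proof}
We say that a class vanishes near $q\in\mcX$ if it vanishes on the intersection of $\tilde U$ with a neighborhood of $q$. Since $\pi$ is finite, $\lambda\in R_p$ if and only if $\sum\lambda_ic_i$ vanishes near every point of $\pi^{-1}(p)$. By $(\ast\ast)$, $c_i$ vanishes near every $i$-regular point.

(i) It suffices to find $i$ such that all points over $p$ are $i$-regular. Suppose first that $p\notin\Omega$. Then some $a_i$ differs from the other two at $p$. If $g=x_1x_2x_3=0$ at $p$, we choose $i$ with $a_i\ne0$, as \eqref{eq:g} allows. A point over $p$ with $u=a_i=0$ would have $g=x_i=0$, contrary to this choice. So every point over $p$ satisfies (a) or (b).

Suppose next that $p\in\Omega\setminus S$. A point over $p$ with $u=a_3$ would have $v=0$, and so $a_3f+g^n=0$. This is excluded by Lemma~\ref{lem:CS}(i). Hence (a) holds at every point over $p$.

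(ii) We work in the chart $x_3=1$ and put $\xi_3=1$. The points over $p$ with $u\ne1$ impose no condition on $R_p$. Since $f(p)=-g(p)^n$, there are points over $p$ with $u=1$, and they form one $\mu_n$-orbit. The group multiplies all three $c_i$ by the same scalar. So it suffices to consider the point $q$ with $y=1$.

The functions $A_i=u-a_i$ $(i=1,2,3)$ are local coordinates at $q$ on the quadric $yy'=g$. In these coordinates $\mcX$ is given by
\[
v^3=A_1A_2A_3,\qquad v=f+g^n/u=\alpha_1A_1+\alpha_2A_2+\alpha_3A_3+\cdots,
\]
where the dots denote terms of higher order. Among the forms $y-\zeta x_i$, only the one with $\zeta=\xi_i^{-1}$ vanishes at $q$, and it is a unit times $A_i$. The denominators of the $\psi_{i,\zeta}$ do not contribute to $c_i$, as $\sum\iota(\zeta)=0$. Hence near $q$ we have
\[
c_i=\iota(\xi_i)^{-1}[A_i],\qquad [A_1]+[A_2]+[A_3]=[v^3]=0 .
\]
It remains to show that the $[A_i]$ satisfy no other relation near $q$.

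Regard $v$ as a function of $(a_1,a_2,u)$. At $q$ we have $\alpha_i=-\partial v/\partial a_i$ for $i=1,2$, and $\alpha_1+\alpha_2+\alpha_3=-g(p)^n$. By Lemma~\ref{lem:CS}(ii), $(\alpha_1,\alpha_2)$ takes every value as $f$ varies. Since $f$ is general, $\alpha_1\alpha_2\alpha_3\ne0,1/27$. Consider the germ at the origin of the surface
\[
\hat\mcX:\ b_1b_2b_3=v(b_1^3,b_2^3,b_3^3),
\]
where $v$ is written in the coordinates $A_i$. It maps to $\mcX$ by $A_i=b_i^3$. Its tangent cone $b_1b_2b_3=\sum\alpha_ib_i^3$ is the cone over a smooth cubic, so the germ is irreducible. Remove from it the preimage of $C_S$ and the locus $b_1b_2b_3=0$. By irreducibility, the origin has arbitrarily small neighborhoods which stay connected after this removal.

Let $e_1,e_2,e_3\in\FF_3$ have sum $0$. The map $b_i\mapsto\exp(2\pi\sqrt{-1}\,e_i/3)\,b_i$ preserves $\hat\mcX$ and the removed sets. Join a general point near the origin to its image by a path avoiding these sets. This path projects to a loop in $\tilde U$, arbitrarily close to $q$, on which $[A_i]$ takes the value $e_i$. So a relation $\sum\kappa_i[A_i]=0$ gives $\sum\kappa_ie_i=0$ for all such $(e_i)$. This forces $\kappa_1=\kappa_2=\kappa_3$.
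\end{proof}

\subsection{The proof of Theorem~\ref{thm:irr}}

By Lemma~\ref{lem:relations}, the set $S$ can be read off from our marking of $C_S$. Indeed, $\iota$ identifies $S$ with the set of those $R_p$ that are spanned by one vector with three nonzero entries.

Now fix $S$. For each $S'$ such that $C_{S'}$ has the topological type of $C_S$, transport the marking of $C_{S'}$ to $C_S$. Different sets $S'$ give non-isomorphic markings. By Lemma~\ref{lem:markings}, the curves $C_S$ $(S\subset T)$ therefore have at least
\[
\frac{2^{\binom{n-1}{2}}}{720^d(n+1)^{24d}}=2^{d^2/648-O(d\log d)}
\]
topological types. These curves are irreducible. By Lemma~\ref{lem:comb}, we can select among them a Zariski tuple with $2^{d^2/648-o(d^2)}$ members.

Choose coordinates $(z_0,z_1,z_2)$ with $z_0=\ell$. Let $\Phi_S=\delta(x,g,f)$ be the equation of $C_S$, written in these coordinates, and put
\[
\mcB_{S,s}=\{\Phi_S(sz_0,z_1,z_2)=0\}.
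\]
For $s\ne0$ this curve is projectively equivalent to $C_S$. Since $f\equiv f_0\pmod\ell$, the binary form $\Phi_S(0,z_1,z_2)$ is squarefree and does not depend on $S$. So all the $\mcB_{S,0}$ are the same arrangement of $d$ concurrent lines. \qed

\section{An example of degree six}

We prove Proposition~\ref{prop:sextic}. The technique of perturbing one very singular sextic in several ways is well known; see for instance \cite{deg-sextics}.

The conics $q=3x^2$ and $q=3y^2$ meet on the lines $x=\pm y$, with multiplicity $3$ at $[0,0,1]$ and multiplicity $1$ at $[1,1,1]$. By symmetry, $\mcA_6$ has a point of type $A_5$ at each coordinate point, a point of type $D_4$ at $[1,1,1]$, and no other singular point. At each coordinate point its tangent line is that of $q=0$.

\subsection{Six cusps on a conic}

Expanding both sides, we check that
\[
(q-3x^2)(q-3y^2)(q-3z^2)=16q^3-3r^2,\qquad r=(x+y+z)q+3xyz .
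\]
Replace $q$ and $r$ by general nearby forms. We obtain sextics arbitrarily close to $\mcA_6$ whose singularities are six cusps lying on a conic.

\subsection{Six cusps not on a conic}

If a reduced curve of degree $d\ge5$ has total Tjurina number less than $4(d-1)$, then the curves of degree $d$ form a simultaneous versal deformation of its singular points \cite{st}. This applies to $\mcA_6$, whose total Tjurina number is $19$. We use the following local deformations:
\begin{itemize}
\item $\eta^2=(\xi^2-s)^3$ at $[1,0,0]$ and at $[0,1,0]$, giving two cusps each;
\item $\eta^2=\xi^3(\xi^3-s)$ at $[0,0,1]$, giving one cusp;
\item $\xi^3+\eta^3+s\eta^2=0$ at $[1,1,1]$, giving one cusp.
\end{itemize}
We obtain sextics converging to $\mcA_6$ whose singularities are six cusps.

Suppose that the cusps lie on a conic for a sequence of these sextics converging to $\mcA_6$. We may assume that the conics converge to a conic $K$. The line through the two cusps near $[1,0,0]$ meets the sextic at least four times near that point, counted with multiplicity. So it tends to the tangent line of $\mcA_6$ there. The same holds at $[0,1,0]$. Hence $K$ meets the tangent lines of $q=0$ at these two points with multiplicity at least $2$, and its equation is $aq+bz^2=0$. But $K$ also contains $[0,0,1]$ and $[1,1,1]$, which gives $a=b=0$. Thus, close enough to $\mcA_6$, the six cusps do not lie on a conic.

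Sextics of both kinds are irreducible, since all their singular points are unibranch. By Zariski's theorem \cite{zar29,zar31}, the Alexander polynomial of a six-cuspidal sextic is $t^2-t+1$ if the cusps lie on a conic, and $1$ otherwise. So the two kinds form a Zariski pair, and Lemma~\ref{lem:nbhd} gives the required families.

For $d>6$, add the same $d-6$ general lines to $\mcA_6$ and to both families. For small $s\neq0$ the two curves still have the same combinatorics. They still form a Zariski pair, because a homeomorphism would preserve the sextic components. Together with Proposition~\ref{prop:upper}(ii), this proves Proposition~\ref{prop:sextic}. \qed

\begin{thebibliography}{99}

\bibitem{acm} E.~Artal Bartolo, J.~I.~Cogolludo-Agust\'in and J.~Mart\'in-Morales, Triangular curves and cyclotomic Zariski tuples, \emph{Collect. Math.} 71 (2020), 427--441.

\bibitem{survey} E.~Artal Bartolo, J.~I.~Cogolludo and H.~Tokunaga, A survey on Zariski pairs, \emph{Adv. Stud. Pure Math.} 50 (2008), 1--100.

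\bibitem{at} E.~Artal Bartolo and H.~Tokunaga, Zariski $k$-plets of rational curve arrangements and dihedral covers, \emph{Topology Appl.} 142 (2004), 227--233.

\bibitem{bannai} S.~Bannai, A note on splitting curves of plane quartics and multi-sections of rational elliptic surfaces, \emph{Topology Appl.} 202 (2016).

\bibitem{bkmt} S.~Bannai, N.~Kawana, R.~Masuya and H.~Tokunaga, Trisections on certain rational elliptic surfaces and families of Zariski pairs degenerating to the same conic-line arrangement, arXiv:2103.07639.

\bibitem{by} S.~Bannai and M.~Yamamoto-Ohno, Two-graphs and the embedded topology of smooth quartics and its bitangent lines, arXiv:1903.07316.

\bibitem{bgs} S.~A.~Burr, B.~Gr\"unbaum and N.~J.~A.~Sloane, The orchard problem, \emph{Geom. Dedicata} 2 (1974), 397--424.

\bibitem{deg-quintics} A.~Degtyarev, Isotopy classification of complex plane projective curves of degree 5, \emph{Leningrad Math. J.} 1 (1990), 881--904.

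\bibitem{deg-kplets} A.~Degtyarev, Zariski $k$-plets via dessins d'enfants, \emph{Comment. Math. Helv.} 84 (2009), 639--671.

\bibitem{deg-sextics} A.~Degtyarev, Irreducible plane sextics with large fundamental groups, \emph{J. Math. Soc. Japan} 61 (2009), 1131--1169.

\bibitem{fulton} W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{harris} J.~Harris, On the Severi problem, \emph{Invent. Math.} 84 (1986), 445--461.

\bibitem{jouanolou} J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.

\bibitem{kulikov} Vik.~S.~Kulikov, On a Chisini conjecture, arXiv:math/9803144.

\bibitem{lp1} M.~L\"onne and M.~Penegini, On Zariski multiplets of branch curves from surfaces isogenous to a product, arXiv:1809.09854.

\bibitem{lp2} M.~L\"onne and M.~Penegini, A faithful action of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ on Zariski multiplets, arXiv:2503.09467.

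\bibitem{ss} G.~Scheja and U.~Storch, \"Uber Spurfunktionen bei vollst\"andigen Durchschnitten, \emph{J. Reine Angew. Math.} 278/279 (1975), 174--190.

\bibitem{shirane} T.~Shirane, Galois covers of graphs and embedded topology of plane curves, \emph{Topology Appl.} 257 (2019), 122--143.

\bibitem{st} E.~Shustin and I.~Tyomkin, Versal deformation of algebraic hypersurfaces with isolated singularities, \emph{Math. Ann.} 313 (1999), 297--314.

\bibitem{zar29} O.~Zariski, On the problem of existence of algebraic functions of two variables possessing a given branch curve, \emph{Amer. J. Math.} 51 (1929), 305--328.

\bibitem{zar31} O.~Zariski, On the irregularity of cyclic multiple planes, \emph{Ann. of Math.} 32 (1931), 485--511.

\bibitem{zar-eq} O.~Zariski, Studies in equisingularity I, II, \emph{Amer. J. Math.} 87 (1965), 507--536 and 972--1006.

\end{thebibliography}

\end{document}
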